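# Planar loop equations leave infinitely many moments free

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search space of the matrix bootstrap is a minimal set of moments from which the large $N$ loop equations determine all the others. Lin argued, by counting equations, that it is finite for a general multi-matrix model, and asked how to compute it. We prove that for a generic potential of degree $D$ in $m$ matrices it is finite if and only if $(m-1)(D-2)<2$. In all the other cases, except $(m,D)=(2,5)$ and $(4,3)$, we also prove that the solutions form an affine space, and we find the exact number of free moments in each degree. This number is periodic if $(m-1)(D-2)=2$ and grows exponentially otherwise. We also treat the Kazakov–Zheng model at transcendental coupling ratio, and the massive Yang–Mills integral.

## 1 Introduction

### 1.1 Multi-matrix models

Let $F=\mathbb C\langle x_1,\dots,x_m\rangle$, and let $\operatorname{tr}f$ be the class of $f$ in $F/[F,F]$. A potential $V$ is a linear combination of nonempty cyclic words. Its part $W$ of highest degree $D$ is its *leading term*. We use the two derivatives
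$$\partial_if=\sum_{f=f'x_if''}f'\otimes f'',\qquad V_i=\sum_{V=v'x_iv''}v''v',$$
defined on words and extended linearly. One has $\sum_i[x_i,V_i]=0$, and $\partial_iV_j$ is the flip of $\partial_jV_i$.

Consider $m$ Hermitian matrices of size $N$ with weight $e^{-N\operatorname{Tr}V}$. Integration by parts and large $N$ factorization give the *planar loop equations*
$$L_i(f):=\tau(fV_i)-(\tau\otimes\tau)(\partial_if)=0\qquad\forall\, i,\ \forall f\in F.\tag{1.1}$$
A *solution* is a linear form $\tau$ on $F/[F,F]$ with $\tau(1)=1$ that satisfies (1.1). Its values on cyclic words are its *moments*.

### 1.2 The search space

Following Lin [Lin, §2.1], let $s_*(V)$ be the smallest number of moments that determine a solution, up to finitely many choices. In the bootstrap, positivity is then imposed on these $s_*$ parameters. For one matrix $s_*=D-2$.

For $m\ge2$ there are about $m^k/k$ moments of degree $k$, and $m^{k-D+2}$ equations reach that degree. Lin inferred that $s_*$ should be finite in general, and asked for a way to compute it. He added that degeneracies could spoil the count, and that a slowly growing number of unknowns would be harmless.

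Underdetermination in low degrees had been noticed in [AK]. Kazakov and Zheng [KZ, App. F] inferred from computations with a cutoff that their 2-matrix model needs infinitely many "base moments". A finite cutoff cannot decide this, because equations of high degree can combine into new constraints on low moments. The absence of any general result on the search space is pointed out in [KPPS, §2.2].

We call $V$ (resp. $W$) *generic* if the coefficients of all cyclic words of degree $1,\dots,D$ (resp. $D$) are algebraically independent over $\mathbb Q$. Almost every complex or self-adjoint potential is generic. Put
$$\kappa=(m-1)(D-2)-2 .$$
We shall prove that a generic $V$ has $s_*<\infty$ exactly when $\kappa<0$ (Theorem 5.2). For $\kappa=0$ and $\kappa\ge2$ we parametrize all solutions (Theorem 5.1).

Section 2 reduces the problem to the cyclic homology of the Jacobi algebra of $W$. This homology was known for $\kappa=0$ [VdB, Ma, EG2] and for Yang–Mills algebras [HS], from which generic quartics can be reached by specialization. Section 4 computes it for all $\kappa\ge2$.

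## 2 Loop equations and symmetries

### 2.1 Cyclic words and homology

We work over a field $\Bbbk$ of characteristic $0$. We allow the letters to have integer weights $0<w_i<D$, and we let $W$ be homogeneous of weight $D$.

**Definition 2.1** ([Gi]). Let $\Gamma$ be the free algebra on $x_i,x_i^*,t$, of homological degrees $0,1,2$ and weights $w_i,D-w_i,D$, with differential
$$dx_i=0,\qquad dx_i^*=W_i,\qquad dt=\sum_i[x_i,x_i^*].$$
The Jacobi algebra is $A=H_0(\Gamma)=F/(W_1,\dots,W_m)$. Let $K=K(W)$ be the complex of nonempty cyclic words of $\Gamma$, with Koszul signs. We write $H_j(W)$ for its homology and $h_{j,k}$ for the dimension of $H_j(W)$ in weight $k$.

An element of $K_1$ is a vector field $\theta=\sum_i\operatorname{tr}(f_ix_i^*)$, and $d\theta=\sum_i\operatorname{tr}(f_iW_i)$ is the variation of $W$. The boundaries in $K_1$ are spanned by
$$\sum_i\operatorname{tr}([a,x_i]x_i^*),\qquad \operatorname{tr}(aW_jc\,x_i^*)-\operatorname{tr}(cW_ia\,x_j^*),\tag{2.1}$$
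where $a,c$ are words. Thus $H_1(W)$ is the space of infinitesimal symmetries of $W$, modulo those that every potential has.

When all $w_i=1$, the signed generating function of the letters of $\Gamma$ is $1-p(u)$, where
$$p(u)=1-mu+mu^{D-1}-u^D .$$
By the necklace formula, that of cyclic words is $-\sum_n\frac{\varphi(n)}n\log p(u^n)$, with $\varphi$ Euler's function (compare [EG1]). The roots of $p$ are stable under inversion, hence
$$\chi_k:=\sum_j(-1)^jh_{j,k}=\frac1k\sum_{n\mid k}\varphi(k/n)\sum_{p(\zeta)=0}\zeta^n,\tag{2.2}$$
where roots are counted with multiplicity.

The following facts are standard [Gi, KY, EG1]. They are proved in Appendix A.

**Lemma 2.1.**

(a) *Let $W$ depend polynomially on parameters, over a field $\Bbbk_0$. Suppose that the odd homology vanishes at some value of the parameters in an extension of $\Bbbk_0$. Then the $h_{j,k}$ at this value equal those at values algebraically independent over $\Bbbk_0$.*

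(b) *The homology is unchanged by a substitution $x_i\mapsto x_i+f$, where $f$ has weight $w_i$ and does not contain $x_i$. It is also unchanged by adding to $W$ a nondegenerate quadratic form of weight $D$ in new letters.*

(c) *Consider the complex of left modules $0\to A\to A^m\to A^m\to A\to\Bbbk\to0$, with maps given by the row $(x_i)$, the matrix $(W_{ij})$ defined by $W_i=\sum_jW_{ij}x_j$, and the column $(x_j)$. If it is exact, then $H_{>0}(\Gamma)=0$.*

(d) *If $H_{>0}(\Gamma)=0$, then $H_j(W)=0$ for $j\ge3$, the coefficient of $t$ identifies $H_2(W)$ with the centre of $A$, and*
$$h_{1,k}=\dim\operatorname{Der}(A)_{k-D}-\dim A_{k-D}.$$

### 2.2 Relations among loop equations

For $\theta=\sum_i\operatorname{tr}(f_ix_i^*)$ put $L(\theta)=\sum_iL_i(f_i)$. The trivial symmetries (2.1) give exact relations among the loop equations. The second relation is the planar form of the vanishing of the double divergence of a bivector.

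**Lemma 2.2.** *For any $V$, any linear form $\tau$ on $F/[F,F]$ with values in a commutative ring, and any words $a,c$,*
$$\sum_iL_i([a,x_i])=0,\qquad \Phi_{ij}(a,c)=\Phi_{ji}(c,a),$$
*where*
$$\Phi_{ij}(a,c)=L_i(aV_jc)+\sum_{a=a'x_ia''}\tau(a')L_j(ca'')+\sum_{c=c'x_ic''}\tau(c'')L_j(c'a).$$

**Proof.** In the first sum, the terms with $V$ cancel because $\sum_i[x_i,V_i]=0$. Up to sign, the other terms are
$$\sum_i\sum_{a=a'x_ia''}\big(\tau(a')\tau(x_ia'')-\tau(a'x_i)\tau(a'')\big),$$
which telescopes to $0$. For the second identity, we expand:
$$\begin{aligned}\Phi_{ij}(a,c)={}&\tau(aV_jcV_i)-\sum_{V_j=v'x_iv''}\tau(av')\tau(v''c)\\
&-\sum_{\substack{a=a'x_ia''\\c=c'x_jc''}}\tau(a')\tau(c')\tau(a''c'')-\sum_{\substack{a=a'x_ja''\\c=c'x_ic''}}\tau(a'c')\tau(a'')\tau(c'')\\
&-\sum_{a=a_1x_ia_2x_ja_3}\tau(a_1)\tau(a_2c)\tau(a_3)-\sum_{c=c_1x_jc_2x_ic_3}\tau(c_1)\tau(c_2a)\tau(c_3).\end{aligned}$$
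Under $(i,a)\leftrightarrow(j,c)$ the first four terms are invariant and the last two are exchanged. $\square$

### 2.3 Solving the loop equations

Let $V=W+$ terms of lower weight. In each weight $k$, choose $h_{0,k}$ cyclic words that form a basis of $H_0(W)_k$. Their moments are the *base moments*. Choose also a set $Y$ of homogeneous cycles that represents a basis of $H_1(W)$.

**Theorem 2.1 (Parametrization).** *For every cyclic word there is a polynomial in the base moments of no larger weight, with the following property. A form $\tau$ with $\tau(1)=1$ is a solution if and only if its moments are given by these polynomials and $L(\theta)=0$ for all $\theta\in Y$.*

*In particular, if $H_1(W)=0$, every assignment of the base moments extends to exactly one solution.*

**Proof.** Let $N_k$ be a complement of the cycles in the weight $k$ part of $K_1$. For $\theta\in N_k$,
$$L(\theta)=\tau(d\theta)+\text{a polynomial in moments of weight}<k.\tag{2.3}$$
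The map $d$ sends $N_k$ isomorphically onto a complement of the base words. Hence the equations $L(N_k)=0$, $k\ge1$, have exactly one solution for each assignment of the base moments, and it is polynomial in them. This is the reduction by highest weight terms used at finite $N$ in [Ey].

Suppose that this $\tau$ also satisfies $L(Y)=0$. We prove $L=0$ by induction on the weight $k$. Only the boundaries (2.1) remain to be checked. The first kind is handled directly by Lemma 2.2. For the second kind, $L(\theta)$ differs from $\Phi_{ij}(a,c)-\Phi_{ji}(c,a)=0$ by multiples of terms $L(\theta')$ with $\theta'$ of weight $<k$. These vanish by induction. $\square$

**Proposition 2.1 (Perturbation).** *Assume $H_1(W)=0$, and let $V'$ be a potential of any degree. Every assignment of the base moments of $V$ extends to a solution for $V+\varepsilon V'$ with values in $\Bbbk[[\varepsilon]]$.*

**Proof.** By (2.3), the equations $L(N_k)=0$ for $V+\varepsilon V'$ can be solved order by order in $\varepsilon$, and within each order by induction on $k$.

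Suppose that $L\equiv0\bmod\varepsilon^n$ on all of $K_1$, which is true for $n=0$. The linear form $\varepsilon^{-n}L|_{\varepsilon=0}$ vanishes on every $N_k$. It satisfies the relations of Lemma 2.2 with coefficients evaluated at $\varepsilon=0$. The induction in the preceding proof shows that it vanishes. Hence $L\equiv0\bmod\varepsilon^{n+1}$. $\square$

## 3 Three matrices

From here to the end of Section 4, $D\ge3$, $\mathcal O=\mathbb C[[\hbar]]$ and $\Bbbk=\mathbb C((\hbar))$. We take letters $x,y,b$ of weights $1,1,D-2$, and put $S=\mathbb C[x,y,b]$.

### 3.1 Deformations of the commutative model

Let $W_B$ be a potential of weight $D$ over $\mathcal O$, equal to $\operatorname{tr}b[x,y]$ modulo $\hbar$. At $\hbar=0$ the complex of Lemma 2.1(c) is the Koszul complex of $S$. By Nakayama's lemma in each weight, $H_{>0}(\Gamma)=0$ over $\mathcal O$, and the Jacobi algebra $B_{\mathcal O}$ is a flat deformation of $S$. Put $B=B_{\mathcal O}\otimes\Bbbk$.

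The next result uses the Poisson method of [VdB, Ma, Pi, EG2]. We give a proof because our main example has a non-isolated singularity.

**Proposition 3.1.** *Assume that the Poisson bracket $\hbar^{-1}[\cdot,\cdot]$ on $S$ is*
$$\{x,y\}=\partial U/\partial b,\qquad\{y,b\}=\partial U/\partial x,\qquad\{b,x\}=\partial U/\partial y,$$
*with $U$ irreducible of weight $D$ and $H^1(\{U=1\},\mathbb C)=0$. Assume that $U$ lifts to a central element $g\in B_{\mathcal O}$ of weight $D$.*

*Then the centre of $B$ is $\Bbbk[g]$. Moreover $H_j(W_B)=0$ for $j\ne0,2$, and $h_{2,k}$ is $1$ for $k=D,2D,\dots$ and $0$ otherwise.*

**Proof.** The bracket is nondegenerate on the smooth part of the irreducible surface $U=0$. So if $G$ is homogeneous of positive weight and $\{G,\cdot\}\equiv0\bmod U$, then $U$ divides $G$. In particular the Poisson centre is $\mathbb C[U]$, and the centre of $B$ is $\Bbbk[g]$.

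Let $v$ be a Poisson vector field of weight $j$, that is, $d(vU)=(\operatorname{div}v)\,dU$. Then $vU$ is Poisson central. If $\mathcal E$ is the Euler field, the fields $U^n\mathcal E$ are Poisson. Subtracting a multiple of one of them, we may assume $vU=0$ and $\operatorname{div}v=0$.

Then $v$ is symplectic on $\{U=1\}$, hence Hamiltonian there since $H^1=0$. Averaging the Hamiltonian over $D$-th roots of unity and extending by homogeneity gives $v=U^{-n}\{G,\cdot\}$ with $G$ a homogeneous polynomial. By the first paragraph we can take $n=0$.

The Poisson fields of weight $j$ thus consist of $(S/\mathbb C[U])_j$, together with $U^{j/D}\mathcal E$ when $j\in D\mathbb Z_{\ge0}$. They have dimension $\dim S_j$. Reduction modulo $\hbar$ gives $\dim\operatorname{Der}(B)_j\le\dim S_j=\dim B_j$, and Lemma 2.1(d) concludes. $\square$

### 3.2 An explicit model

Put $q=1+\hbar$ and
$$W_B=\operatorname{tr}\Big(bxy-q\,byx+\frac{1-q^D}{D}(x^D+y^D)\Big).\tag{3.1}$$
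The relations are
$$xy=q\,yx,\qquad yb-q\,by=(q^D-1)x^{D-1},\qquad bx-q\,xb=(q^D-1)y^{D-1}.$$
Moving $b$ to the right with these relations, one checks that
$$g=xyb+x^D+q^Dy^D$$
commutes with $x$, $y$ and $b$. The bracket is that of the irreducible polynomial $U=xyb+x^D+y^D$.

The open part $xy\ne0$ of $\{U=1\}$ is $(\mathbb C^*)^2$. Every nonzero combination of $dx/x$ and $dy/y$ has a nonzero residue along $x=0$ or along $y=0$. Hence $H^1(\{U=1\},\mathbb C)=0$, and Proposition 3.1 applies.

**Corollary 3.1.** *If $\kappa=0$, a generic $W$ has the homology described in Proposition 3.1.*

**Proof.** For $(m,D)=(3,3)$, apply Lemma 2.1(a) to (3.1). For $(2,4)$, first add $\varepsilon\operatorname{tr}b^2$ with $\varepsilon$ transcendental over $\Bbbk$, using Lemma 2.1(a). Then complete the square and remove $b$ by Lemma 2.1(b). $\square$

## 4 Adding more matrices

In this section $\kappa\ge2$, and $W_B$ is (3.1).

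**Theorem 4.1 (No symmetries).** *For generic $W$ we have $H_j(W)=0$ for $j\ne0,2$, and $H_2(W)$ is one-dimensional, spanned by $\operatorname{tr}t$.*

We shall construct one potential with this homology, by coupling new matrices to $W_B$ and filtering by their number. A filtration of this kind is used for Yang–Mills algebras in [HS]. As in the Coleman–Mandula theorem [CM], the quadratic model has extra symmetries, and an interaction removes them.

### 4.1 The potential

We add letters $z_1,\dots,z_r$ with weights $w_\alpha$ as follows.

- If $D=3$, we take $r=m-3$ letters of weight $1$.
- If $D=4$, we take $r=m-2$ letters of weight $1$.
- If $D\ge5$, we take $r=m-1$ letters, with $w_r=2$ and the others of weight $1$.

In all cases
$$e_{\alpha\beta}:=D-w_\alpha-w_\beta\ge1,\qquad\sum_\alpha e_{\alpha\alpha}=\kappa,\qquad e:=D-3w_1\ge0 .$$

Write $\lambda=(x,y)$ and $\lambda'=(x',y')$. Let $P(\lambda,\lambda')$ be an $r\times r$ matrix of complex forms of degrees $e_{\alpha\beta}$, such that $P(\lambda',\lambda)=P(\lambda,\lambda')^T$. Its determinant $\Delta$ has degree $\kappa$ and is symmetric in $\lambda,\lambda'$. We take $P$ *very general*, that is, outside countably many proper algebraic subsets.

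Lifting $x^iy^jx'^ky'^l$ to $x^iy^j\otimes x^ky^l$, we write $P_{\alpha\beta}=\sum P'_{\alpha\beta}\otimes P''_{\alpha\beta}$ and define
$$\widetilde W=W_B+\frac12\sum\operatorname{tr}\big(z_\alpha P'_{\alpha\beta}z_\beta P''_{\alpha\beta}\big)+\operatorname{tr}(y^ez_1^3).\tag{4.1}$$

We need two properties of $\Delta$, proved in Appendix B. Let $\Sigma=\{\Delta=0\}\subset\mathbb C^4$. Equip $S\otimes S=\mathbb C[x,y,b,x',y',b']$ with the bracket of $U$ on the first factor and its opposite on the second. Let $U_1,U_2$ be the two copies of $U$.

**Lemma 4.1 (Closed chains).** *The polynomial $\Delta$ is irreducible. For $n\ne2$, the equations $\Delta(\lambda_i,\lambda_{i+1})=0$, $i\in\mathbb Z/n$, define a subset of codimension $n$ in $(\mathbb C^2)^n$.*

**Lemma 4.2 (First integrals).** *A regular function $f$ on the normalization of $\Sigma\times\mathbb C^2$ that satisfies $\{\Delta,f\}=0$ belongs to $\mathbb C[U_1,U_2]$.*

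### 4.2 The quadratic model

We filter $K(\widetilde W)$ by the number $n$ of letters $z_\alpha,z_\alpha^*$. This filtration is finite in each weight. The part of $d$ that preserves $n$ is the differential of $\Gamma(W_B)$, together with $z_\alpha^*\mapsto\sum P'_{\alpha\beta}z_\beta P''_{\alpha\beta}$. Call the graded pieces $K^{(n)}$. Then $K^{(0)}=K(W_B)$.

For $n\ge1$ there are $n$ slots between the new letters, each filled with an element of $\Gamma(W_B)$. Since $\Gamma(W_B)\to B$ is a quasi-isomorphism, we may fill them with $B$ instead. Therefore
$$H(K^{(n)})=H(Q_n)_{\mathbb Z/n},\qquad Q_n=\big(B\otimes\langle z_\alpha,z_\alpha^*\rangle\big)^{\otimes n}.$$
The complex $Q_n$ is defined and free over $\mathcal O$. Modulo $\hbar$, it is the tensor product over $S^{\otimes n}$ of the $n$ two-term complexes with matrices $P(\lambda_i,\lambda_{i+1})$. We write $g_i$ for multiplication by $g$ in slot $i$.

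**Proposition 4.1.** *For $n\ge1$ and $j\ge1$ we have $H_j(K^{(n)})=0$, unless $(j,n)=(1,2)$. The space $H_1(K^{(2)})$ is spanned by the vector fields*
$$\theta_f:\ z_\alpha\mapsto\sum_{i,l} f_{il}\,g^iz_\alpha g^l,$$
*where $f(u,v)=\sum f_{il}u^iv^l$ is an antisymmetric polynomial.*

**Proof.** Let $n\ne2$. Modulo $\hbar$, $Q_n$ is a complex of finite free modules of length $n$ over a polynomial ring. By Lemma 4.1 it is exact outside a set of codimension $n$. Such a complex has no homology in positive degree, by the acyclicity lemma [PS]. The same then holds over $\Bbbk$.

Let $n=2$ and $E=B\otimes B^{\rm op}$. By the symmetry of $P$, the complex $Q_2$ is
$$\operatorname{Mat}_r(E)\to\operatorname{Mat}_r(E)^2\to\operatorname{Mat}_r(E),\qquad T\mapsto(PT,TP),\quad(X,X')\mapsto XP-PX' .$$
Since $\Delta\ne0$, we get $H_2(Q_2)=0$ and $H_1(Q_2)=\operatorname{End}_E(M)$, where $M=E^r/PE^r$. For the same reason, the corresponding module $M_{\mathcal O}$ has no $\hbar$-torsion. We claim that
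$$\operatorname{End}_E(M)=\Bbbk[g_1,g_2].\tag{4.2}$$

The $S\otimes S$-module $\overline M=M_{\mathcal O}/\hbar$ has projective dimension one and irreducible determinant $\Delta$. So it is torsion-free of rank one on $\Sigma\times\mathbb C^2$. Each of its endomorphisms is thus multiplication by a function $f$ that is regular on the normalization.

Suppose that $f$ lifts to $M_{\mathcal O}$, say $XP=PX'$. Modulo $\hbar^2$, the product of $E$ is isomorphic to $a*c=ac+\frac\hbar2\{a,c\}$. It therefore extends to the local ring of $S\otimes S$ at the prime $(\Delta)$. There, row and column operations bring $P$ to $\operatorname{diag}(1,\dots,1,\delta)$, where $\delta$ reduces to a unit times $\Delta$.

The $(r,r)$ entry of $XP=PX'$ becomes $X_{rr}*\delta=\delta*X'_{rr}$. At order $0$ it says that $X_{rr}$ and $X'_{rr}$ have the same reduction, and this reduction represents $f$. At order $1$ it gives $\{f,\Delta\}=0$ modulo $\Delta$. By Lemma 4.2, $f\in\mathbb C[U_1,U_2]$. Since $U_i$ lifts to $g_i$, Nakayama's lemma in each weight gives (4.2).

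Finally, $g_1^ig_2^l$ corresponds to the cycle $\sum_\alpha\operatorname{tr}(g^iz_\alpha^*g^lz_\alpha-g^iz_\alpha g^lz_\alpha^*)$. This is $\theta_f$ with $f=u^lv^i-u^iv^l$. $\square$

### 4.3 The cubic interaction

The first differential of the spectral sequence, $d_1:H_1(K^{(2)})\to H_0(K^{(3)})$, sends $\theta_f$ to the variation of $\operatorname{tr}(y^ez_1^3)$.

**Proposition 4.2.** *The kernel of $d_1$ has dimension at most one in weights $2D,3D,\dots$, and vanishes in all other weights.*

**Proof.** Put $\sigma(u_1,u_2,u_3)=f(u_1,u_2)+f(u_2,u_3)+f(u_3,u_1)$. After cyclic symmetrization, $d_1\theta_f=0$ reads
$$\sigma(g_1,g_2,g_3)\,(y_1^e+y_2^e+y_3^e)\;z_1\otimes z_1\otimes z_1=0\quad\text{in }H_0(Q_3).\tag{4.3}$$
We claim that no nonzero polynomial $\sigma$ satisfies (4.3).

Adjoin the space of all polynomials $\sigma$ to $Q_3$ in degree $1$, with differential the left side of (4.3). It suffices that the enlarged complex be exact in degree $1$. In each weight this is an open condition, so we may check it at $\hbar=0$ and $P=\operatorname{diag}((x+x')^{e_{\alpha\alpha}})$.

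There the closed chains are given by $x_1=x_2=x_3=0$. They have codimension $3$, so $H_1(Q_3)=0$. The $z_1\otimes z_1\otimes z_1$ component of $H_0(Q_3)$ maps onto $S^{\otimes3}/(x_1,x_2,x_3)$. In this quotient, the left side of (4.3) becomes
$$\sigma(y_1^D,y_2^D,y_3^D)(y_1^e+y_2^e+y_3^e),$$
which is nonzero if $\sigma\ne0$. This proves the claim.

Thus $d_1\theta_f=0$ implies $\sigma=0$. Setting $u_3=0$ gives $f(u,v)=f(u,0)-f(v,0)$. So $f$ is a combination of the polynomials $u^j-v^j$ with $j\ge1$, and the corresponding $\theta_f$ have weights $(j+1)D$. $\square$

### 4.4 Proof of Theorem 4.1

By Propositions 3.1, 4.1 and 4.2, only two terms of positive homological degree can remain on the second page. They are $\ker d_1\subset H_1(K^{(2)})$ and $H_2(K^{(0)})\cong\Bbbk[g]$. In the latter, $g^j$ has weight $(j+1)D$.

We show that $g^j$ does not survive if $j\ge1$. Otherwise it lifts to a $2$-cycle of $K(\widetilde W)$. Let $\operatorname{tr}(at)$ be the part of this cycle that contains $t$. By (2.1), $a$ is central in the Jacobi algebra of $\widetilde W$. It maps to $g^j$ modulo the ideal $J$ generated by the $z_\alpha$.

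In $J/J^2$, the equations $[a,z_\alpha]=0$ say that
$$(g_1^j-g_2^j)\operatorname{Id}=XP$$
for some matrix $X$ over $E$. Since $\Delta\ne0$, $X$ has no pole in $\hbar$. Reducing modulo $\hbar$ and taking determinants, we find that $\Delta$ divides $U_1^j-U_2^j$. It then divides the coefficient $(xy)^j$ of $b^j$. This is impossible, since $\Delta$ is irreducible of degree at least $2$.

Hence $g^j$ has a nonzero differential. Its only possible target is $\ker d_1$, which has dimension at most one in that weight. So all of $\ker d_1$ is killed. In positive degree only the cycle $\operatorname{tr}t$ remains, and $\widetilde W$ has the homology stated in the theorem.

It remains to return to $m$ letters of weight one. For $D=3$ there is nothing to do. Otherwise let $\varepsilon$ be transcendental over $\Bbbk$. Adding a term proportional to $\varepsilon$ preserves the $h_{j,k}$, by Lemma 2.1(a). Notice that $b$ occurs in $\widetilde W$ only through $b(xy-q\,yx)$.

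- For $D=4$ we add $\varepsilon\operatorname{tr}b^2$ and complete the square.
- For $D\ge5$ we add $\varepsilon\operatorname{tr}bz_r$ and substitute $z_r\mapsto z_r-(xy-q\,yx)/\varepsilon$. The result is $W'+\operatorname{tr}((\varepsilon b+f)z_r)$, where $W'$ contains neither $b$ nor $z_r$, and $f$ does not contain $b$. We then substitute $b\mapsto b-f/\varepsilon$.

Lemma 2.1(b) removes the quadratic term. This leaves a potential of degree $D$ in $m$ letters of weight one, with the required homology. Lemma 2.1(a) gives the theorem. $\square$

## 5 The size of the search space

We can now state our main results.

**Theorem 5.1 (Number of free moments).** *Let $\kappa=0$ or $\kappa\ge2$. Let $V$ have a generic leading term and arbitrary lower terms. Then there are $s_k$ base moments in each degree $k$, with the following properties.*

- *Every complex assignment of the base moments extends to exactly one solution of (1.1).*
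- *Every moment is a polynomial in the base moments of no larger degree.*

*With $\chi_k$ given by (2.2),*
$$s_k=\begin{cases}\chi_k-1&\text{if }\kappa=0\text{ and }D\mid k,\text{ or if }\kappa\ge2\text{ and }k=D,\\ \chi_k&\text{otherwise.}\end{cases}$$
*For $\kappa\ge2$ we have $s_k=\eta^k/k+O(\eta^{k/2})$, where $\eta>1$ is the largest real root of $p$.*

**Proof.** By Corollary 3.1 and Theorem 4.1, $H_1(W)=0$ and $h_{0,k}=\chi_k-h_{2,k}$. Theorem 2.1 gives everything except the asymptotics.

We have $p(0)=1$, $p(1)=0$ and $p'(1)=\kappa>0$. Hence $p$ has a root $1/\eta\in(0,1)$, and also the root $\eta$. The function $u^{D-1}(m-u)/(mu-1)$ maps the unit circle to itself with degree $D-2$, and it equals $1$ exactly at the roots of $p$. So the other $D-2$ roots have modulus one, and (2.2) concludes. $\square$

For example:

| $(m,D)$ | $s_1,s_2,s_3,\dots$ |
|---|---|
| $(2,4)$ | $2,3,2,2$, repeated periodically |
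| $(3,3)$ | $3,3,2$, repeated periodically |
| $(2,6)$ | $2,3,4,6,6,10,14,24,\dots$ |
| $(3,4)$ | $3,6,8,15,27,61,\dots$ |
| $(5,3)$ | $5,10,20,55,149,\dots$ |

**Theorem 5.2 (Finiteness criterion).** *Let $V$ be generic of degree $D\ge2$ in $m\ge1$ matrices. Then*
$$s_*(V)<\infty\iff(m-1)(D-2)<2 .$$

**Proof.** *Case $\kappa=0$ or $\kappa\ge2$.* By Theorem 5.1, a finite set of moments depends on finitely many base moments. Infinitely many others remain free.

*Case $\kappa=1$,* that is, $(m,D)=(2,5)$ or $(4,3)$. For $(2,5)$, let $V^0$ be a generic homogeneous quartic in two letters. For $(4,3)$, let $V^0$ be a generic homogeneous cubic in $x_1,x_2,x_3$ plus $\operatorname{tr}x_4^2$, which is homogeneous for the weights $(2,2,2,3)$. By Corollary 3.1 and Lemma 2.1(b), $H_1(V^0)=0$ and $V^0$ has infinitely many base moments.

Give these moments algebraically independent complex values. Proposition 2.1 yields a solution for $V^0+\varepsilon V$ whose moments have infinite transcendence degree over $\mathbb Q$.

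The coefficients of $V^0+\varepsilon V$ are algebraically independent over $\mathbb Q$, because the highest power of $\varepsilon$ in a relation would give a relation for $V$. The countable field generated by these coefficients and the moments can therefore be embedded in $\mathbb C$, so that $V^0+\varepsilon V$ is sent to $V$.

We obtain a complex solution for $V$ of infinite transcendence degree. The automorphisms of $\mathbb C$ that fix $V$ and any given finite set of its moments carry it to infinitely many distinct solutions. Hence $s_*=\infty$.

*Case $\kappa<0$.* If $m=1$, (2.3) expresses all moments through $\tau(x),\dots,\tau(x^{D-2})$. If $D=2$, it determines all moments.

There remains $(m,D)=(2,3)$, for which Lin found $s_*\le5$ by computation. A linear change of variables diagonalizes a generic binary cubic. It gives $V=v(x)+\tilde v(y)-c\,xy$, where $c\ne0$ and the leading terms are $x^3/3$ and $y^3/3$. We eliminate $y$ as in [Ey, §3].

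Give $x$ weight $1$ and $y$ weight $2$. Modulo polynomials in moments of lower weight, the loop equations give $c\,\tau(fy)\equiv\tau(fx^2)$ and $\tau(x^jy^2)\equiv0$. Therefore $\tau(x^{j+4})\equiv0$ for all $j\ge0$. All moments are then polynomials in $\tau(x),\tau(x^2),\tau(x^3)$. $\square$

## 6 Examples of applications

### 6.1 Application: the Kazakov–Zheng model

The model of [KZ] is
$$V=\operatorname{tr}\Big(-\frac h2[x,y]^2+\frac\gamma4(x^4+y^4)+\frac12(x^2+y^2)\Big).$$

**Proposition 6.1.** *If $\gamma/h$ is transcendental, the solutions form an affine space whose coordinates are base moments. The numbers of base moments in degrees $1,2,3,\dots$ are $2,3,2,2$, repeated periodically.*

**Proof.** Take $W_B=\operatorname{tr}(b[x,y]-\hbar U)$ with $U=b^2/2+(x^4+y^4)/4$. The relations are
$$[x,y]=\hbar b,\qquad[y,b]=\hbar x^3,\qquad[b,x]=\hbar y^3 .$$
They give $[2b^2+y^4,x]=\hbar^2[y^2,x^3]$. Hence
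$$4g=2b^2+(1-\hbar^4)x^4+y^4-\hbar^2(x^2y^2+xy^2x+y^2x^2)$$
commutes with $x$. They also give $xy^2x-yx^2y=\hbar^2(y^4-x^4)$. So $g$ is invariant under the automorphism $(x,y,b)\mapsto(y,x,-b)$, and is therefore central.

The surface $U=1$ is the Milnor fibre of an isolated singularity, so it is simply connected. Proposition 3.1 applies. Completing the square in $b$ leaves a multiple of the leading term of $V$, with $\gamma/h=\hbar^2$. The ranks in the complex $K$ are the same for all transcendental values of $\gamma/h$. Theorem 2.1 and (2.2) conclude. $\square$

### 6.2 Application: the Yang–Mills integral

Let $m\ge3$, $\mu\ne0$, and
$$V=-\frac14\sum_{i,j}\operatorname{tr}[x_i,x_j]^2+\frac\mu2\sum_i\operatorname{tr}x_i^2 .$$

**Proposition 6.2.** *Every solution has $\tau(x_i)=0$. The base moments of degree $k\ge2$ are free, and their number is*
$$\chi_k+m\,\delta_{k,3}+\Big(\frac{m(m-1)}2-1\Big)\delta_{k,4}.$$

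**Proof.** The Jacobi algebra of the leading term is the Yang–Mills algebra. Its complex in Lemma 2.1(c) is exact [CD, Thm. 1]. By [HS, Thm. 1], its centre is $\mathbb C$, and its outer derivations are the dilation, the $m$ translations and the $m(m-1)/2$ rotations.

By Lemma 2.1(d), $H_2$ is one-dimensional in weight $4$, and $H_1$ has dimension $m$ in weight $3$ and $m(m-1)/2$ in weight $4$. There are no nonzero boundaries in these weights. So in Theorem 2.1 we may take for $Y$ the translations $\operatorname{tr}x_i^*$ and the rotations $\operatorname{tr}(x_jx_i^*-x_ix_j^*)$. The former give $\mu\,\tau(x_i)=0$. The latter give $0=0$. $\square$

## 7 Conclusion

The planar loop equations outnumber the moments. For a generic leading term with $\kappa=0$ or $\kappa\ge2$, the relations of Lemma 2.2 account for all their redundancies, and infinitely many moments stay free. For $\kappa\ge2$, the number of unknowns left to the positivity constraints grows exponentially with the cutoff.

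For $(m,D)=(2,5)$ and $(4,3)$ we proved that the search space is infinite, but we did not obtain the exact count. Non-generic potentials can behave differently, because a nonzero $H_1(W)$ can give further constraints. Which solutions are positive is a separate question, not addressed here.

## Appendices

## A Proof of Lemma 2.1

**(a)** In each weight, the ranks of the differentials at algebraically independent values are at least those at the given value. At the given value, the two ranks adjacent to an odd degree $j$ add up to $\dim K_j$. Since $d^2=0$, neither can increase. Every differential is adjacent to an odd degree, so all ranks agree.

**(b)** Extend the substitution by fixing $t$ and $x_i^*$, and by sending
$$x_j^*\mapsto x_j^*-\sum_{f=f'x_jf''}f''x_i^*f'\qquad(j\ne i).$$
This commutes with $d$ on the $x_j^*$ by the chain rule. It commutes with $d$ on $t$ because $\sum_j\sum[x_j,f''x_i^*f']=[f,x_i^*]$. So it is an isomorphism of differential algebras.

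For a nondegenerate quadratic form in new letters $z$, filter $K$ by the number of letters $z,z^*$. Since $d$ maps the span of the $z^*$ isomorphically onto that of the $z$, all graded pieces except the zeroth are acyclic.

**(c)** Let $\mathcal V$ be the span of the letters of $\Gamma$. The cone of the multiplication $\Gamma\otimes\mathcal V\to\Gamma$ is a semifree resolution of $\Bbbk$. Tensoring it with $A$ gives the complex of the statement. If that complex is exact, the cone $C$ of $\Gamma\to A$ satisfies $C\otimes^{\mathbb L}_\Gamma\Bbbk=0$. By induction on the weight, $C$ is acyclic.

**(d)** Let $\Omega=\Omega^1\Gamma/[\Gamma,\Omega^1\Gamma]\cong\Gamma\otimes\mathcal V$. The cyclic derivative and the commutator give a sequence of complexes
$$0\to K\to\Omega\to\Gamma/\Bbbk\to K\to0 .$$
On words of length $n$, these two maps are the norm of $\mathbb Z/n$ and one minus the rotation. So the sequence is exact. Its first map is split by contraction with the Euler derivation. Since $H_{>0}(\Gamma)=0$, we get
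$$H_j(\Omega)\cong H_j(K)\oplus H_{j+1}(K)\qquad(j\ge1).$$

Moreover, $\Omega$ is quasi-isomorphic to $A\otimes\mathcal V$, which is a complex $A\to A^m\to A^m$ in degrees $2,1,0$. The first map is $a\mapsto([a,x_i])_i$. By the symmetry of $\partial_iW_j$, the second map sends $(a_i)$ to the variations of the $W_j$ under $x_i\mapsto a_i$. So $H_2(\Omega)$ is the centre, $H_1(\Omega)$ is the space of outer derivations, and $H_{\ge3}(\Omega)=0$. The assertions follow. $\square$

## B Proofs of Lemmas 4.1 and 4.2

### B.1 Genericity

For very general $P$, the form $\Delta(x,y,x',y')$ has the following properties.

1. $\Delta(\lambda,\lambda)\not\equiv0$, and $\Delta(\lambda,0)$ has $\kappa$ distinct linear factors.
2. All coefficients of $\Delta(x,0,0,y')$ are nonzero. Its roots $x/y'$ are simple, and no ratio of two of them is a root of unity.
3. Setting any one of the four variables to $0$ leaves an irreducible form of degree $\kappa$. In particular $\Delta$ is irreducible.

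Each property is a countable intersection of open conditions, so one example for each condition suffices.

For $\Delta(\lambda,\lambda)$ take $P=\operatorname{diag}((x+x')^{e_{\alpha\alpha}})$. Since $e_{\alpha\beta}\ge1$, the symmetry of $P$ puts no constraint on $P(\lambda,0)$, nor on $P(x,0,0,y')$. Taking either of them diagonal, we can make its determinant any binary form of degree $\kappa$. This gives 1 and 2.

For 3, by symmetry we may set $y=0$. Take
$$P(x,0,x',y')=P_0(x,x')+(C_{\alpha\beta}\,y'^{e_{\alpha\beta}}).$$
If $r=1$, let $P_0=x^\kappa+x'^\kappa$ and $C=1$. If $r\ge2$, let the nonzero entries of $P_0$ be
$$(P_0)_{12}=x^{e_{12}}-2x'^{e_{12}},\qquad(P_0)_{21}=x'^{e_{12}}-2x^{e_{12}},\qquad(P_0)_{\alpha\alpha}=x^{e_{\alpha\alpha}}+x'^{e_{\alpha\alpha}}\quad(\alpha\ge3),$$
and let $C$ be the matrix of a permutation that differs from the transposition $(1\,2)$ by an $r$-cycle. In both cases the determinant is $\det P_0\pm y'^\kappa$, and $\det P_0$ has a simple linear factor. It is irreducible by Eisenstein's criterion.

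### B.2 Closed chains

The case $n=1$ is property 1. Let $n\ge3$, and let $Z\subset(\mathbb C^2)^n$ be defined by the $n-1$ equations $\Delta(\lambda_i,\lambda_{i+1})=0$, $1\le i<n$.

By property 2, $\Delta$ is monic in $y'$ up to a constant, and by symmetry also in $y$. So for every $l$, the variety $Z$ is finite over the space with coordinates $\lambda_l$ and $x_i$, $i\ne l$. Every component of $Z$ therefore has dimension $n+1$, and these coordinates form a transcendence basis on it.

Suppose that $\Delta(\lambda_1,\lambda_n)$ vanishes on a component, and work at its generic point. The polynomials $\Delta(\lambda_1,\cdot)$ and $\Delta(\lambda_{n-1},\cdot)$ both vanish at $\lambda_n$. Since $x_n$ is transcendental over their coefficients, they have a common factor.

As $\lambda_{n-1}$ is generic in $\mathbb C^2$, property 3 shows that $\Delta(\lambda_{n-1},\cdot)$ is absolutely irreducible. The two polynomials have the same degree and the same coefficient of $y'^\kappa$. So they are equal.

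The constant term of $\Delta(\lambda,\cdot)$ is $\Delta(\lambda,0)$. Its coefficient of $y'^{\kappa-1}$ is a nonzero linear form in $\lambda$. These two functions of $\lambda$ are algebraically independent, by property 1 and $\kappa\ge2$. Hence $\lambda_{n-1}$ is algebraic over $\mathbb C(\lambda_1)$. This contradicts the transcendence of $x_{n-1}$ over $\mathbb C(\lambda_1)$. $\square$

### B.3 First integrals

In this subsection, subscripts of $\Delta$ denote partial derivatives. The vector field $\xi=\{\Delta,\cdot\}$ kills $U_1$ and $U_2$, and
$$\xi x=-xy\Delta_y,\qquad\xi y=xy\Delta_x,\qquad\xi x'=x'y'\Delta_{y'},\qquad\xi y'=-x'y'\Delta_{x'} .$$
Put $I=yx'/(xy')$. By Euler's identity, $\xi\log I=\kappa\Delta$, which vanishes on $\Sigma$.

By property 3, each coordinate cuts a prime divisor on $\Sigma$ and is a uniformizer at its generic point. We write $\Sigma_y,\Sigma_{x'},\Sigma_x,\Sigma_{y'}$ for these divisors. The function $I$ has simple zeros on the first two and simple poles on the last two.

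**Claim.** *Let $\phi$ be a function on the normalization of $\Sigma$, regular where $xyx'y'\ne0$, with $\xi\phi=0$. Then $\phi\in\mathbb C[I,I^{-1}]$.*

We may assume that $\phi\ne0$ is homogeneous, of degree $k\in\mathbb Z$. Let $n$ be the smaller of its orders along $\Sigma_y$ and $\Sigma_{x'}$, and put $\psi=\phi/I^n$.

On the surface $\Sigma_y$, the field $\xi$ is tangent, nonzero, and kills $x$. So $\xi$ and the Euler field generically span the tangent plane. Both kill $\psi/x^k$, hence $\psi=c\,x^k$ on $\Sigma_y$. In the same way $\psi=c'y'^k$ on $\Sigma_{x'}$. By the choice of $n$, $(c,c')\ne(0,0)$.

Let $\rho$ be a root from property 2. The point $(\rho,0,0,1)$ is a smooth point of $\Sigma$, and it lies on both divisors. No polar divisor of $\psi$ passes through it, so $\psi$ is regular there and $c\rho^k=c'$. Since $\kappa\ge2$, there are two such roots, and their ratio is not a root of unity. Therefore $k=0$ and $c=c'$.

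Thus $\phi-cI^n$ has order $>n$ along both divisors. By repeating this step, we remove the poles on $\Sigma_y$ and $\Sigma_{x'}$ by subtracting a polynomial in $I^{-1}$. By the symmetry $\lambda\leftrightarrow\lambda'$, a polynomial in $I$ removes the poles on the two other divisors. The remainder is regular on the normalization and has degree $0$, so it is constant. This proves the claim.

Now let $f$ be as in Lemma 4.2. It is a polynomial in $b,b'$, with coefficients regular on the normalization of $\Sigma$. Substitute $b=(U_1-x^D-y^D)/(xy)$, and similarly for $b'$. The coefficient of each $U_1^iU_2^j$ satisfies the hypotheses of the claim. Hence
$$f=\sum_nI^nf_n(U_1,U_2),$$
with finitely many polynomials $f_n$.

The functions $U_1,U_2$ are algebraically independent on $\Sigma_y\times\mathbb C^2$. Since $f$ has no pole there, $f_n=0$ for $n<0$. The divisor $\Sigma_{y'}\times\mathbb C^2$ likewise gives $f_n=0$ for $n>0$. So $f=f_0(U_1,U_2)$. $\square$

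## References

[AK] L. Akant, G. S. Krishnaswami, *Non-anomalous 'Ward' identities to supplement large-N multi-matrix loop equations for correlations*, hep-th/0611350.

[CD] A. Connes, M. Dubois-Violette, *Yang–Mills algebra*, Lett. Math. Phys. 61 (2002).

[CM] S. Coleman, J. Mandula, *All possible symmetries of the S matrix*, Phys. Rev. 159 (1967).

[EG1] P. Etingof, V. Ginzburg, *Noncommutative complete intersections and matrix integrals*, Pure Appl. Math. Q. 3 (2007).

[EG2] P. Etingof, V. Ginzburg, *Noncommutative del Pezzo surfaces and Calabi–Yau algebras*, arXiv:0709.3593.

[Ey] B. Eynard, *Solutions of loop equations are random matrices*, arXiv:1909.09372.

[Gi] V. Ginzburg, *Calabi–Yau algebras*, math/0612139.

[HS] E. Herscovich, A. Solotar, *Hochschild and cyclic homology of Yang–Mills algebras*, J. Reine Angew. Math. 665 (2012), arXiv:0906.2576.

[KPPS] M. Khalkhali, N. Pagliaroli, A. Parfeni, B. Smith, *Bootstrapping the critical behavior of multi-matrix models*, arXiv:2409.07565.

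[KY] B. Keller, D. Yang, *Derived equivalences from mutations of quivers with potential*, Adv. Math. 226 (2011).

[KZ] V. Kazakov, Z. Zheng, *Analytic and numerical bootstrap for one-matrix model and "unsolvable" two-matrix model*, arXiv:2108.04830.

[Lin] H. W. Lin, *Bootstraps to strings: solving random matrix models with positivity*, arXiv:2002.08387.

[Ma] N. Marconnet, *Homologies of cubic Artin–Schelter regular algebras*, J. Algebra 278 (2004).

[Pi] A. Pichereau, *Poisson (co)homology and isolated singularities*, J. Algebra 299 (2006).

[PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).

[VdB] M. Van den Bergh, *Noncommutative homology of some three-dimensional quantum spaces*, K-Theory 8 (1994).
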